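\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{cond}{Condition}
\newtheorem{asmp}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Strong solutions and triple collisions]{Strong solutions and triple collisions for rank-based equations: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rank-based coefficients, strong existence, pathwise uniqueness, triple collisions, local time.}
\subjclass[2020]{60H10, 60J60, 60J65}

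\begin{abstract}
Ichiba, Karatzas and Shkolnikov proved that a finite or countably infinite system of Brownian particles with rank-based drifts and variances has a pathwise unique strong solution until three particles meet. They also gave a necessary condition and a sufficient condition for this never to happen. We give short proofs of both theorems, the two-particle case included, using only textbook stochastic calculus. The argument also yields Sarantsev's sharp criterion: triple collisions are absent exactly when the variance is a concave function of the rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $I=\{1,\dots,n\}$ or $I=\nn$. This paper concerns the equations
\begin{equation}\label{sde}
\dd X_i(t)=\delta_{r_i(t)}\,\dd t+\sigma_{r_i(t)}\,\dd W_i(t),\qquad X_i(0)=x_i,\qquad i\in I,
\end{equation}
in which
\[
r_i(t):=\#\{j:X_j(t)<X_i(t)\}+\#\{j\le i:X_j(t)=X_i(t)\}
\]
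is the rank of particle $i$. The drifts $\delta_j$ are real, the $\sigma_j$ are strictly positive, and the starting points $x_1<x_2<\dots$ are deterministic. The process $W=(W_i)_{i\in I}$ consists of independent standard Brownian motions relative to a filtration that satisfies the usual conditions. For infinite systems the following hypothesis is in force throughout.

\begin{asmp}\label{asmp}
{\it When $I=\nn$, there are $M\in\nn$, $\gamma_1>0$ and a real $\gamma_2$ with $(\delta_j,\sigma_j)=(\delta_M,\sigma_M)$ for all $j\ge M$, and $x_i\ge\gamma_1 i+\gamma_2$ for all $i$.}
\end{asmp}

Lemma \ref{finite} below shows that all ranks are then finite.

\begin{defn}
Let $S$ be a stopping time, possibly infinite. A \emph{solution on $[0,S]$} is a family $X=(X_i)_{i\in I}$ of continuous adapted processes, stopped at $S$, that satisfies \eqref{sde} up to time $S$. It is \emph{strong} if it is adapted to the augmented filtration of $W$, and $S$ is a stopping time of that filtration. A \emph{triple collision} occurs at time $t<\infty$ if three of the $X_i(t)$ are equal.
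\end{defn}

\begin{cond}\label{concave}
{\it The variances are concave in the rank: $2\sigma_k^2\ge\sigma_{k-1}^2+\sigma_{k+1}^2$ whenever $k-1,k+1\in I$.}
\end{cond}

We prove the two theorems of \textsc{Ichiba, Karatzas \& Shkolnikov} \cite{IKS} in the following form.

\begin{thm}\label{collisions}
Let $X$ be any solution of \eqref{sde} on $[0,\infty)$, strong or not. Under Condition \ref{concave}, almost surely $X$ has no triple collision. Otherwise it has one with positive probability.
\end{thm}

\begin{thm}\label{strong}
There are a stopping time $\tau$ and a strong solution $X$ of \eqref{sde} on $[0,\tau]$ such that $X$ has no triple collision before $\tau$, and has one at $\tau$ if $\tau<\infty$. Every solution on an interval $[0,S]$ driven by the same $W$ coincides with $X$ on $[0,S\wedge\tau]$.

Under Condition \ref{concave} we have $\tau=\infty$ almost surely, so that strong existence and pathwise uniqueness hold on $[0,\infty)$.
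\end{thm}

In \cite{IKS}, triple collisions are excluded under the more restrictive hypothesis that $(0,\sigma_1^2,\dots,\sigma_n^2,0)$, or $(0,\sigma_1^2,\sigma_2^2,\dots)$ if $I=\nn$, is concave. That Condition \ref{concave} suffices is due to \textsc{Sarantsev} \cite{S1,S2}. Thus the statements are known, and our contribution is their proof.

\begin{rmk}
The proof of Theorem \ref{strong} in \cite{IKS} takes the two-particle case from \textsc{Fernholz, Ichiba, Karatzas \& Prokaj} \cite{FIKP}. It pastes such solutions together at collision times, and since these times might accumulate before $\tau$, it needs several nested inductions. Pathwise uniqueness is derived from the theorems of \textsc{Bass \& Pardoux} \cite{BP} and \textsc{Cherny} \cite{Ch}, and infinite systems require a further construction from \cite{Sh}. We instead cut the configuration at \emph{the larger of every two adjacent gaps}, and restart when a cut closes. The restart times can then accumulate only at a triple collision. One induction gives both existence and uniqueness, for finite and infinite $I$ alike.

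For Theorem \ref{collisions}, the paper \cite{IKS} combines an induction on $n$ with the criteria of \textsc{Varadhan \& Williams} \cite{VW} and \textsc{De Blassie} \cite{deB}. The proof in \cite{S1} uses comparison of reflected Brownian motions, together with \cite{VW} and the theorem of \textsc{Williams} \cite{W} on the skew-symmetric case. We replace these results by It\^o's formula for two explicit functions, \eqref{Q} and \eqref{H} below.
\end{rmk}

Several ideas are borrowed. The two-particle problem is a form of the perturbed Tanaka equation of \textsc{Prokaj} \cite{Pr}. As in \cite{FIKP}, we treat it by the local time method of \textsc{Perkins} \cite{Pe} and \textsc{Le Gall} \cite{LG}; here the key estimate comes from It\^o's formula for the Euclidean norm of a pair of solutions. For another approach through planar processes, see \textsc{Hajri \& Raimond} \cite{HR}. The function \eqref{H} is the critical harmonic function of \cite{VW} plus a quadratic term in the angle. Quadratic forms are used to exclude collisions in \cite{IK,IKS,BS,IS}; what we add is the choice of weights in \eqref{Q}. The reduction to isolated clusters follows \textsc{Bruggeman \& Sarantsev} \cite{BS} and \textsc{Ichiba \& Sarantsev} \cite{IS}, and the use of a logarithm to show that zero is not reached is \textsc{McKean}'s argument \cite{McK}.

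\medskip
\noindent{\it Preview:} Section \ref{sec2} lists the tools and derives the dynamics of the ranked particles. Theorem \ref{collisions} is proved in Section \ref{sec3}. Theorem \ref{strong} is proved in Section \ref{sec4}, first for two particles and then in general.

\section{Preliminaries}\label{sec2}

We use the theorems of L\'evy, Girsanov and Dambis--Dubins--Schwarz, the It\^o--Tanaka and occupation time formulas, and the right-continuity of semimartingale local time in the space variable; see \cite{KS,RY}. We also use, for one scalar equation, the theorem of Yamada and Watanabe \cite[Corollary 5.3.23]{KS}: weak existence and pathwise uniqueness imply the existence of a solution adapted to the initial value and the driving Brownian motion. Everything else is proved below.

Let $N$ be a continuous local martingale with $N(0)=0$, possibly defined only before a predictable time. The maximal inequality for the positive local martingale $\exp(2\kappa N-2\kappa^2\langle N\rangle)$ gives
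\begin{equation}\label{exp}
\pp\big(N(t)\ge y+\kappa\langle N\rangle(t)\text{ for some }t\big)\le e^{-2\kappa y},\qquad \kappa,y>0.
\end{equation}
Put $\bar\delta:=\max_j|\delta_j|$ and $\bar\sigma:=\max_j\sigma_j$.

\begin{lemma}\label{finite}
Let $I=\nn$ and $X_i=x_i+\int_0^\cdot b_i\,\dd t+\int_0^\cdot s_i\,\dd W_i$, with progressively measurable integrands such that $|b_i|\le\bar\delta$ and $|s_i|\le\bar\sigma$. Then almost surely $X_i\to\infty$ as $i\to\infty$, uniformly on bounded time intervals.
\end{lemma}

\begin{proof}
Apply \eqref{exp} to $N=-\int_0^\cdot s_i\,\dd W_i$ with $\kappa=1$ and $y=\gamma_1i/2$. Outside an event of probability at most $e^{-\gamma_1i}$, we get $X_i(t)\ge\gamma_1i/2+\gamma_2-(\bar\delta+\bar\sigma^2)t$ for all $t$. Now use the Borel--Cantelli lemma.
\end{proof}

For such a family, only finitely many particles go below a given level in bounded time. Hence the ranked positions $Z_1\le Z_2\le\dots$ and the gaps $Y_k:=Z_{k+1}-Z_k$ are well defined and continuous. Their dynamics are well known \cite{BFK,BG}, and the form we need has a short proof.

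\begin{prop}\label{ranks}
Let $X$ be a solution on $[0,S]$. The processes $\beta_k:=\sum_i\int_0^\cdot\mathbf 1_{\{r_i=k\}}\,\dd W_i$ are independent standard Brownian motions, and on $[0,S]$
\begin{equation}\label{ranked}
\dd Z_k=\delta_k\,\dd t+\sigma_k\,\dd\beta_k+\dd\Lambda_{k-1}-\dd\Lambda_k .
\end{equation}
Here $\Lambda_0=0$, and $\Lambda_n=0$ if $I=\{1,\dots,n\}$. Every other $\Lambda_k$ is adapted, continuous and nondecreasing, and grows only on $\{Y_k=0\}$.
\end{prop}

\begin{proof}
The first claim is L\'evy's theorem. By Tanaka's formula and induction, the minimum $V$ of finitely many continuous semimartingales $V_1,V_2,\dots$ satisfies
\[
\dd V=\sum_\ell\mathbf 1_{\{\ell\text{ is the first index with }V_\ell=V\}}\,\dd V_\ell-\dd\Lambda
\]
with $\Lambda$ continuous and nondecreasing. On a time interval where the minimizing index is unique, this index is constant, and therefore so is $\Lambda$.

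For finite $I$, apply this to the sums $\sum_{i\in J}X_i$ over the $k$-element sets $J\subset I$, listed so that $\sum_{i\in J}i$ is nondecreasing. The first minimizer is $\{i:r_i\le k\}$, and it is the only one when $Y_k>0$. Thus
\[
\dd(Z_1+\dots+Z_k)=\sum_{j\le k}(\delta_j\,\dd t+\sigma_j\,\dd\beta_j)-\dd\Lambda_k,
\]
and \eqref{ranked} follows by subtraction. For $I=\nn$, use the sets $J\subset\{1,\dots,L\}$ until the first time that $\min_{i>L}X_i\le Z_{k+1}$. These times tend to infinity with $L$, by Lemma \ref{finite}.
\end{proof}

\section{Triple collisions}\label{sec3}

We first study consecutive ranks that are out of contact with the rest of the system. Let $m\ge3$ and let $\rho$ be a stopping time. A \emph{block on $[0,\rho]$} is a family $Z_1\le\dots\le Z_m$ of continuous adapted processes, stopped at $\rho$, with $Z_1(0)<Z_m(0)$, that satisfies \eqref{ranked} on $[0,\rho]$ with
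\[
\delta_1=\dots=\delta_m,\qquad \Lambda_0=\Lambda_m=0 .
\]
The $\beta_k$ and the other $\Lambda_k$ are required to have the properties listed in Proposition \ref{ranks}. For a block we write
\[
a_k:=\sigma_k^2,\qquad \eta:=\inf\{t\ge0:Z_1(t)=Z_m(t)\}.
\]

\begin{lemma}\label{nohit}
If $(a_1,\dots,a_m)$ is concave, then $\eta=\infty$ almost surely.
\end{lemma}

\begin{lemma}\label{hit}
Let $m=3$ and $2a_2<a_1+a_3$, and let $Z(0)$ be deterministic. There is a constant $t_*<\infty$, depending only on $a_1,a_2,a_3$ and $Z(0)$, such that $\pp(\eta\wedge\rho<t_*)\ge1/2$.
\end{lemma}

\begin{proof}[Proof of Lemmas \ref{nohit} and \ref{hit}]
All computations take place on $[0,\eta)$. They involve only differences of the $Z_k$, so the common drift plays no role.

\medskip
\noindent{\bf Step A: four or more particles.} Let $m\ge4$, let $(a_k)$ be concave, and put $A:=\max_ka_k$. Then
\begin{equation}\label{inner}
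a_2+\dots+a_{m-1}\ge A .
\end{equation}
This is clear if the maximum is attained at an interior index. Otherwise it follows from $a_2+a_{m-1}\ge a_1+a_m$, which holds by concavity.

Give the two extreme ranks the weights $w_1:=A/a_1$ and $w_m:=A/a_m$, and all other ranks the weight $w_k:=1$. Thus $w_k\ge1$ and $a_kw_k\le A$ for all $k$. With $w:=\sum_kw_k$, set
\begin{equation}\label{Q}
\bar z:=\frac1w\sum_kw_kz_k,\qquad Q(z):=\sum_kw_k(z_k-\bar z)^2,\qquad H:=\log Q(Z).
\end{equation}
We have $\partial_kQ=2w_k(z_k-\bar z)$ and $\partial_k^2Q=2w_k(1-w_k/w)$.

Since $\Lambda_k$ grows only when $Z_k=Z_{k+1}$, the coefficient of $\dd\Lambda_k$ in It\^o's formula for $H$ is
\[
2(w_{k+1}-w_k)(Z_k-\bar Z)/Q .
\]
This vanishes for $1<k<m-1$. It is nonnegative for $k=1$ and for $k=m-1$, because $Z_1\le\bar Z\le Z_m$. The coefficient of $\dd t$ is
\[
\frac1Q\sum_ka_kw_k\Big(1-\frac{w_k}w\Big)-\frac2{Q^2}\sum_ka_kw_k^2(Z_k-\bar Z)^2 .
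\]
The first sum is at least $\sum_ka_kw_k-A$, which is at least $2A$ by \eqref{inner}. The second sum is at most $AQ$. So this coefficient is nonnegative too, and $H-H(0)$ is a continuous local martingale plus a nondecreasing process.

\medskip
\noindent{\bf Step B: three particles.} Let $m=3$, with arbitrary variances. Put $\Delta:=(a_1a_2+a_2a_3+a_3a_1)^{1/2}$ and
\[
\omega:=\frac{a_2+\ii\Delta}{a_2+a_3},\qquad\text{so that}\qquad\frac1\omega=\frac{a_2-\ii\Delta}{a_1+a_2}.
\]
The complex process $\zeta:=Y_1+\omega Y_2$ first vanishes at time $\eta$. Its argument $\theta$ lies in $[0,\xi]$, where $\xi:=\arg\omega\in(0,\pi)$. By \eqref{ranked},
\begin{gather*}
\dd\zeta=\dd B+(2-\omega)\,\dd\Lambda_1+(2\omega-1)\,\dd\Lambda_2,\\
B:=-\sigma_1\beta_1+(1-\omega)\sigma_2\beta_2+\omega\sigma_3\beta_3 .
\end{gather*}
The number $\omega$ solves $a_1+a_2(1-\omega)^2+a_3\omega^2=0$. This says that the real and imaginary parts of $B$ are independent Brownian motions with a common variance rate $\nu>0$. Hence It\^o's formula for $\log\zeta=\log|\zeta|+\ii\theta$ has no second-order term. When $\Lambda_1$ grows we have $\zeta=\omega Y_2$ and $\theta=\xi$. When $\Lambda_2$ grows we have $\zeta=Y_1$ and $\theta=0$. Therefore
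\[
\dd\log\zeta=\frac{\dd B}\zeta+\frac{a_2-a_1-2\ii\Delta}{(a_1+a_2)Y_2}\,\dd\Lambda_1+\frac{a_2-a_3+2\ii\Delta}{(a_2+a_3)Y_1}\,\dd\Lambda_2 .
\]
Let $g$ be a polynomial of degree at most two with $2\Delta g'(\xi)=a_2-a_1$ and $2\Delta g'(0)=a_3-a_2$. Both boundary terms then cancel in the differential of
\begin{equation}\label{H}
H:=\log|\zeta|+g(\theta).
\end{equation}
In terms of the clock $\Gamma(t):=\nu\int_0^{t\wedge\rho}|\zeta|^{-2}\,\dd s$, we obtain
\begin{equation}\label{dH}
H=H(0)+N+\frac{g''}2\,\Gamma,\qquad g''=\frac{2a_2-a_1-a_3}{2\Delta\xi},
\end{equation}
where $N$ is a continuous local martingale with $\dd\langle N\rangle=(1+g'(\theta)^2)\,\dd\Gamma$.

\medskip
\noindent{\bf Step C: proof of Lemma \ref{nohit}.} For concave variances, Steps A and B give $H\ge H(0)+N$ on $[0,\eta)$, with $N$ a continuous local martingale. On $\{\eta<\infty\}$ we have $H(t)\to-\infty$, and hence $N(t)\to-\infty$, as $t\uparrow\eta$. This has probability zero, because $N$ is a time-changed Brownian motion.

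\medskip
\noindent{\bf Step D: proof of Lemma \ref{hit}.} Now $h:=-g''/4$ is positive. As $g'$ is bounded on $[0,\xi]$, there is a constant $\kappa>0$ with $\kappa\langle N\rangle\le h\Gamma$. By \eqref{exp}, with probability at least $1/2$ we have $N\le(\log2)/(2\kappa)+h\Gamma$ throughout $[0,\eta)$. On this event \eqref{dH} gives $|\zeta|^2\le Ce^{-2h\Gamma}$, with $C$ depending only on the variances and $Z(0)$. Consequently
\[
\nu\,(\eta\wedge\rho)=\int_0^{\eta\wedge\rho}|\zeta|^2\,\dd\Gamma\le\frac C{2h},
\]
and any $t_*>C/(2h\nu)$ will do.
\end{proof}

We return to the full system, with the conventions $Z_0=-\infty$ and, for finite $I$, $Z_{n+1}=+\infty$.

\begin{lemma}\label{cluster}
Let $X$ be a solution on $[0,S]$, let $m\ge3$, and suppose that $(\sigma_{p+1}^2,\dots,\sigma_{p+m}^2)$ is concave. Almost surely, there is no finite $t\le S$ with
\begin{equation}\label{isolated}
Z_p(t)<Z_{p+1}(t)=\dots=Z_{p+m}(t)<Z_{p+m+1}(t).
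\end{equation}
In particular, under Condition \ref{concave}, almost surely $X$ has no triple collision in $[0,S]$.
\end{lemma}

\begin{proof}
We may assume that $S$ is bounded. By Girsanov's theorem, applied to $\beta_{p+1},\dots,\beta_{p+m}$, we may then assume that these $m$ ranks have zero drift in \eqref{ranked}.

The process $R:=Z_{p+m}-Z_{p+1}$ has strictly increasing quadratic variation on $[0,S]$, so it does not vanish identically on any subinterval. If \eqref{isolated} holds, then $t>0$, and so there is a rational $q\in(0,t)$ such that $R(q)>0$ and the two strict inequalities of \eqref{isolated} hold throughout $[q,t]$.

Fix $q$ and condition on the event $\{q<S,\,R(q)>0\}$. From time $q$ until $S$, or until one of those two inequalities fails, $\Lambda_p$ and $\Lambda_{p+m}$ are constant, so the $m$ ranks form a block. By Lemma \ref{nohit}, almost surely $R$ has no zero in this period. Taking the union over $q$ proves the first claim. The second follows because at any triple collision \eqref{isolated} holds for some $p\ge0$ and some finite $m\ge3$.
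\end{proof}

\begin{proof}[Proof of Theorem \ref{collisions}]
Lemma \ref{cluster} contains the first assertion. For the second, suppose that $2\sigma_k^2<\sigma_{k-1}^2+\sigma_{k+1}^2$. We shall use large drifts to keep the other particles away from these three ranks.

Divide the labels into the groups $\{i<k-1\}$, $\{k-1,k,k+1\}$ and $\{i>k+1\}$, and let $\rho$ be the first time that particles from different groups meet. Before $\rho$, each group keeps its initial set of ranks. Let $t_*$ be the constant of Lemma \ref{hit} for the variances and starting points of the middle group. For $c>\bar\delta$, let $\delta_j'$ equal $-2c$, $-c$ and $\delta_j$ for $j$ in the lower, middle and upper group, respectively. Only finitely many drifts have been changed. Hence Girsanov's theorem, applied to $\beta_1,\dots,\beta_{k+1}$, gives a probability measure $\qq$, equivalent to $\pp$, under which $X$ solves \eqref{sde} on $[0,t_*]$ with the drifts $\delta'_j$ and new driving Brownian motions.

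Let $i<j$ belong to different groups. Under $\qq$ and before $\rho\wedge t_*$, the difference $X_j-X_i$ has drift at least $c-\bar\delta$ and variance rate at most $2\bar\sigma^2$. So \eqref{exp}, with $y=x_j-x_i$ and $\kappa=(c-\bar\delta)/(2\bar\sigma^2)$, yields
\[
\qq(\rho<t_*)\le\sum_{i\le k+1}\ \sum_{j>i}\exp\big(-(c-\bar\delta)(x_j-x_i)/\bar\sigma^2\big).
\]
The right-hand side tends to zero as $c\to\infty$; for $I=\nn$ this uses Assumption \ref{asmp} and dominated convergence. Fix $c$ so that it is less than $1/2$.

Under $\qq$, the processes $Z_{k-1},Z_k,Z_{k+1}$ form a block on $[0,\rho\wedge t_*]$. Lemma \ref{hit} gives $\qq(\eta\wedge\rho<t_*)\ge1/2$, whence $\qq(\eta<t_*)>0$. A triple collision thus has positive probability under $\qq$, and so also under $\pp$.
\end{proof}

\section{Construction of strong solutions}\label{sec4}

\subsection{Systems with two particles}

Since we shall restart at stopping times, in this subsection the initial position may be random, and need not be ordered.

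\begin{prop}\label{two}
Let $I=\{1,2\}$. The system \eqref{sde} has a solution on $[0,\infty)$ adapted to the augmented filtration generated by $X(0)$ and $W$. Any two solutions on $[0,S]$ with the same $X(0)$ and $W$ coincide.
\end{prop}

\begin{proof}
Put $\mu:=\delta_2-\delta_1$, $\lambda:=(\sigma_1^2+\sigma_2^2)^{1/2}$ and $\sgn(0):=1$. The difference $U:=X_2-X_1$ satisfies
\begin{equation}\label{U}
\dd U=\mu\sgn(U)\,\dd t+v(U)\cdot\dd W,\qquad
v(u):=\begin{cases}(-\sigma_1,\sigma_2),&u\ge0,\\(-\sigma_2,\sigma_1),&u<0.\end{cases}
\end{equation}
Conversely, the sign of a solution of \eqref{U} determines the ranks, and integration then gives a solution of \eqref{sde} with difference $U$. It is therefore enough to treat \eqref{U}. Note that $|v|=\lambda$ and $v(1)\cdot v(-1)=2\sigma_1\sigma_2>0$.

\medskip
\noindent{\bf Step 1: an estimate.} Let $U,U'$ solve \eqref{U} on $[0,S]$ with $U(0)=U'(0)$; we may assume that $S$ is bounded. Write $D:=U-U'$, and let $E$ be the set of times in $[0,S]$ at which $\sgn U\ne\sgn U'$. On $E$ we have $|D|=|U|+|U'|>0$. We claim that
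\begin{equation}\label{key}
\mathbb E\int_E\frac{\dd t}{|D|}<\infty .
\end{equation}
Apply It\^o's formula to $F:=(\varepsilon+U^2+U'^2)^{1/2}$, where $\varepsilon>0$. The second-order term is
\[
\int_0^S\frac{2\varepsilon\lambda^2+|U'v(U)-Uv(U')|^2}{2F^3}\,\dd t .
\]
Its expectation is bounded uniformly in $\varepsilon$, because $F$ is a $1$-Lipschitz function of $(U,U')$ and \eqref{U} has bounded coefficients. On $E$ we have $UU'\le0$ and $v(U)\cdot v(U')>0$, so the numerator is at least $\lambda^2(U^2+U'^2)$. Letting $\varepsilon\downarrow0$ gives $\mathbb E\int_E(U^2+U'^2)^{-1/2}\,\dd t<\infty$, which implies \eqref{key}.

\medskip
\noindent{\bf Step 2: uniqueness.} Let $L^y$ be the local time of $D$ at level $y$ and time $S$. Since $\dd\langle D\rangle=|v(1)-v(-1)|^2\,\mathbf 1_E\,\dd t$, the occupation time formula and \eqref{key} give $\int_0^\infty y^{-1}L^y\,\dd y<\infty$. By right-continuity, $L^0=0$. Tanaka's formula now shows that $U\vee U'=U'+D^+$ satisfies
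\[
\dd(U\vee U')=\mathbf 1_{\{U>U'\}}\,\dd U+\mathbf 1_{\{U\le U'\}}\,\dd U',
\]
so it also solves \eqref{U}. By the It\^o--Tanaka formula, the strictly increasing scale function $\varphi(u):=\int_0^u\exp(-2\mu|y|/\lambda^2)\,\dd y$ removes the drift from every solution of \eqref{U}. Thus $\varphi(U\vee U')-\varphi(U)$ is a nonnegative local martingale starting at zero, and must vanish. This proves $U'\le U$, and by symmetry $U=U'$.

\medskip
\noindent{\bf Step 3: existence.} Girsanov's theorem gives a weak solution of $\dd U=\mu\sgn(U)\,\dd t+\lambda\,\dd B_1$ with any prescribed initial law. Take an independent Brownian motion $B_2$, let $v^\perp$ be $v$ rotated by a right angle, and set
\[
\dd W:=\lambda^{-1}\big(v(U)\,\dd B_1+v^\perp(U)\,\dd B_2\big).
\]
By L\'evy's theorem $W$ is a planar Brownian motion, and $(U,W)$ is a weak solution of \eqref{U}. The Yamada--Watanabe theorem completes the proof.
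\end{proof}

\subsection{Systems with finitely or infinitely many particles}

\begin{proof}[Proof of Theorem \ref{strong}]
The case $n=1$ is trivial, and $n=2$ is Proposition \ref{two}. Otherwise, put $K:=n-2$ if $I$ is finite, and $K:=M$ if $I=\nn$.

\medskip
\noindent{\bf Step 1: cutting a configuration.} Given a configuration, \emph{mark} the larger of the gaps $Y_j$ and $Y_{j+1}$ for each $j=1,\dots,K$, choosing $Y_j$ in a tie. Cutting the list of ranks at the marked gaps divides the particles into groups. Each group has one or two members, except that for $I=\nn$ there is an infinite top group, all of whose ranks exceed $M$.

In the \emph{decoupled system} started from this configuration, each group keeps its set of ranks forever, and its members are ranked only against one another. Single particles and members of the infinite group then have constant coefficients, and pairs are covered by Proposition \ref{two}. So the decoupled system has a strong solution for all times, and pathwise uniqueness holds for it up to any stopping time.

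The same is true when we start at a stopping time, from a configuration known at that time: condition on each of the countably many possible divisions into groups, and use the shifted Brownian motions. Moreover, the decoupled system has the same coefficients as \eqref{sde} until two different groups meet, that is, until a marked gap vanishes.

\medskip
\noindent{\bf Step 2: the induction.} Let $T_0:=0$, and suppose that a strong solution $X$ has been constructed on $[0,T_\ell]$. If $T_\ell=\infty$, put $T_{\ell+1}:=\infty$. Otherwise cut the configuration $X(T_\ell)$, and let $X$ follow the decoupled system until the first time $T_{\ell+1}\ge T_\ell$ at which a marked gap vanishes. This gives a strong solution of \eqref{sde} on $[0,T_{\ell+1}]$.

Let $X'$ be a solution on $[0,S]$ that agrees with $X$ on $[0,S\wedge T_\ell]$. On $\{T_\ell<S\}$, it solves the same decoupled system from time $T_\ell$ until $S$, or until one of its own marked gaps vanishes. By uniqueness for that system, $X'=X$ on $[0,S\wedge T_{\ell+1}]$.

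Put $\tau:=\lim_\ell T_\ell$. The integrands in \eqref{sde} are now defined on $[0,\tau)$ and are bounded. Their integrals therefore extend $X$ continuously to a strong solution on $[0,\tau]$, whose gaps are continuous as well (by Lemma \ref{finite} if $I=\nn$). By induction and continuity, every solution on $[0,S]$ agrees with $X$ on $[0,S\wedge\tau]$.

\medskip
\noindent{\bf Step 3: identification of $\tau$.} Suppose that $\tau<\infty$. For every $\ell$, some gap marked at time $T_\ell$ vanishes at time $T_{\ell+1}$. When it was marked, this gap was at least as large as one of its neighbors. Hence there are $j,j'\le K+1$ with $|j-j'|=1$ such that
\[
Y_{j'}(T_\ell)\le Y_j(T_\ell)\quad\text{and}\quad Y_j(T_{\ell+1})=0\qquad\text{for infinitely many }\ell .
\]
Letting $\ell\to\infty$, we get $Y_{j'}(\tau)\le Y_j(\tau)=0$. So there is a triple collision at $\tau$.

Any $t<\tau$ lies in some interval $[T_\ell,T_{\ell+1})$, on which the marked gaps are positive. Thus $Y_j(t)+Y_{j+1}(t)>0$ for all $j\le K$. For finite $I$ this excludes triple collisions before $\tau$. For $I=\nn$ it leaves only clusters whose ranks all exceed $M$. The variances of such a cluster are constant, so Lemma \ref{cluster} excludes these too.

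Finally, under Condition \ref{concave}, Lemma \ref{cluster} shows that almost surely $X$ has no triple collision in $[0,\tau]$. Hence $\tau=\infty$ almost surely.
\end{proof}

\end{document}
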